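# A short proof of Koike's theorems on neighbourhoods of nodal curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove Koike's linearization theorem for nodal curves and his theorem on semipositive metrics for cycles of rational curves. The linearization comes from one quadratic recursion, with no composition of power series. The statement on minimal singularities comes from the maximum principle along one local vector field. Several hypotheses of the original theorems are not needed.

## 1. Introduction

### 1.1. Statements

Let $X$ be a smooth complex surface, not necessarily compact. Let $C\subset X$ be a connected compact reduced curve with at most nodes. Write $I$ for its ideal sheaf, $f$ for the canonical section of $\mathcal O_X(C)$, and $N=\mathcal O_X(C)|_C$.

*Flat* means unitary flat. By the maximum principle, a holomorphic section of a flat line bundle on $C$ is locally constant in flat frames. Fix loops $\gamma_i$ generating $H_1(C,\mathbb Z)$. For a flat bundle $L$, put
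$$d(L)=\max_i|\operatorname{mon}_L(\gamma_i)-1|\le 2,$$
where $\operatorname{mon}_L$ is the monodromy. This is comparable to the Euclidean distance from $L$ to $\mathcal O_C$ in $H^1(C,U(1))$, and $d(L\otimes M^{-1})\le d(L)+d(M)$.

Suppose $N$ is flat. For $m,q\geq1$ set
$$d_m=\begin{cases}d(N^m)&\text{if $N^m$ is nontrivial,}\\ 1&\text{otherwise,}\end{cases}\qquad \omega(q)=\min_{m\le q}d_m .$$
A non-torsion $N$ is *Diophantine* if $\log d_m=O(\log m)$. It is *Brjuno* if it satisfies the weaker condition
$$B:=\sum_{l\ge0}2^{-l}\log\frac{2}{\omega(2^l)}<\infty .$$

Since $N$ is flat, we can cover $C$ by finitely many open sets $V_j\subset X$ carrying defining functions $w_j$ such that $w_k\equiv t_{jk}w_j \bmod I^2$, with constants $t_{jk}\in U(1)$. A *system of order $n$* is a family of defining functions $v_j$ near $U_j=V_j\cap C$ with
$$v_j\equiv w_j \pmod{I^2},\qquad v_k\equiv t_{jk}v_j\pmod{I^{n+1}}.$$
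The first congruence is only a normalization, since the second forces the $v_j/w_j$ to equal one constant on $C$. As in [K1, §3], the pair $(C,X)$ has *infinite type* if systems of every order exist. This property passes to refinements of the cover.

**Theorem A** ([K1, Theorem 1.1]). *Let $C$ be a cycle of rational curves, possibly a single rational curve with a node, with $N$ topologically trivial.*

*(i) If $N$ is flat and Diophantine, then $\mathcal O_X(C)$ has a smooth Hermitian metric with semipositive curvature.*

*(ii) If $N$ is not flat, then $|f|^{-2}$ has minimal singularities. That is, every singular metric on $\mathcal O_X(C)$ with plurisubharmonic (psh) weights $\varphi$ satisfies $\varphi\le\log|f|^2+O(1)$ locally. In particular, $\mathcal O_X(C)$ is nef but has no smooth semipositive metric.*

**Theorem B.** *Let $N$ be flat, and either torsion or Brjuno. If $(C,X)$ has infinite type, then $\mathcal O_X(C)$ is flat on a neighbourhood of $C$.*

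Theorem B contains the linearization theorem [K1, Theorem 1.4]. That theorem assumes that $N$ is torsion or Diophantine, that its pull-back to the normalization is torsion, and that $H^1(C,\mathbb C(N^{-n}))=0$ for all $n>0$.

The next result is not needed for Theorems A and B, but follows with little extra work.

**Theorem C.** *Suppose that the dual graph of $C$ is a cycle, and that $N$ is topologically trivial but not flat. Put $\Lambda=-\log\operatorname{dist}(\cdot,C)$.*

*(i) For each $\lambda>1$ there are a neighbourhood $V$ of $C$ and a strictly psh function $\Phi_\lambda$ on $V\setminus C$ with $\Phi_\lambda\asymp\Lambda^{2\lambda}$ near $C$.*

*(ii) If $V$ is a neighbourhood of $C$, and $\Psi$ is psh on $V\setminus C$ with $\Psi=O(\Lambda^{2\lambda})$ for some $0<\lambda<1$, then $\Psi$ is constant near $C$.*

This is [K1, Theorem 1.6] without the hypothesis that the type is at least 4. We do not treat [K1, Theorem 1.5], a separate result on trees that is not used for any of these statements.

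### 1.2. Previous work

Ueda proved Theorem B for smooth curves with torsion or Diophantine normal bundle [U1]. He proved Theorem C for a rational curve with a node [U2]. Koike [K1] extended both arguments as described above and deduced Theorem A.

The most recent treatment of linearization is [K3]. Its main theorems cover all reduced curves in the torsion case and locally irreducible curves in the Diophantine case, so it allows worse singularities than we do. It follows Ueda's strategy, through a general criterion with five conditions on covers, extensions and transverse coordinates. For smooth curves, Brjuno conditions appear in Ogawa's work [O].

More is known under extra assumptions on $X$. Chen, Filip, Sun, Tosatti and Zhang [CFSTZ] remove the arithmetic condition for smooth anticanonical curves, and for anticanonical cycles in rational surfaces. For compact Kähler $X$, the failure of semipositivity in A(ii) also follows from [K2, Theorem 1.1].

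### 1.3. What is new

**Linearization.** We keep Ueda's ansatz $w_j=u_j+\sum_{n\ge2}F_{j,n}u_j^n$. In the existing method, the unknown coefficients are re-expanded in neighbouring coordinates and the resulting composite series are majorized. In [K1] one must also majorize their derivatives, solve an equation for 1-forms on the normalization, integrate, and solve a second equation for the constants.

We instead treat the ratio of two local equations as a second unknown. This is how Kodaira and Spencer [KS] construct families of divisors; here we twist their parameter by $t_{jk}$. The equation becomes quadratic, and all the steps just listed disappear. The torsion and small-divisor cases use the same recursion.

**The non-flat case.** We use essentially the barrier function of [U2, K1], but differentiate it only along vector fields tangent to $C$. The patching errors are then negligible without any higher-order normalization. Theorem A(ii) needs no Ueda classes and no Hessian determinant, only a Laplacian in one variable.

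The two classical estimates we need, Ueda's lemma and the Siegel–Brjuno estimate, are proved in full. Otherwise we use only textbook facts.

## 2. Proof of Theorem B

The letter $K$ denotes positive constants independent of the indices $m$ and $n$.

### 2.1. Charts

Refine the cover so that:

- each $V_j$ is a bidisc centred at a point $o_j\in C$, in coordinates $(x,y)$ defined near $\overline{V_j}$, and $w_j=y$ or $w_j=xy$;
- each node lies in only one $\overline{V_j}$;
- smaller concentric bidiscs $V_j'\Subset V_j$ still cover $C$.

Put $U_j'=V_j'\cap C$. For an ordered pair $j\ne k$, put $U_{jk}=U_j\cap U_k'$; note the asymmetry. We ignore pairs for which this set is empty.

The closure of $U_{jk}$ is a compact subset of $V_k$ containing no node. In the chart $V_j$, take the disc of radius $r$ centred at each point of $U_{jk}$, in the coordinate direction transverse to $C$. Let $W_{jk}$ be the union of these discs. For small fixed $r$, it is an open subset of $V_j\cap V_k$ with $W_{jk}\cap C=U_{jk}$. The function $g_{jk}=w_k/w_j$ is bounded on $W_{jk}$ and equals $t_{jk}$ on $U_{jk}$.

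We use two operations.

**Extension.** A holomorphic function $a$ on $U_j$ extends to $V_j$ as $a(x,0)$, or at a node as $a(x,0)+a(0,y)-a(0,0)$. The supremum norm grows by a factor of at most 3.

**Division.** If $G$ is holomorphic on $W_{jk}$ and vanishes on $U_{jk}$, then $\sup|G/w_j|\le K\sup|G|$. This is the Schwarz lemma on each transverse disc, where $w_j$ is linear with slope bounded away from zero.

### 2.2. Two classical estimates

The first is a nodal version of [U1, Lemma 4]. The idea of proving it by the Schwarz lemma goes back to Ueda.

**Lemma 1.** *Let $m\ge1$, and let $a_j\in\mathcal O(U_j)$ satisfy $|a_j-t_{jk}^ma_k|\le\varepsilon$ on every $U_{jk}$. After subtracting a global section of $N^{-m}$, which does not change these differences, we have $|a_j|\le K\varepsilon/d_m$ on every $U_j$.*

*Proof.* If $N^m$ is trivial, subtract a section so that $a_1(o_1)=0$. Otherwise subtract nothing. Since the $U_k'$ cover $C$,
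$$M:=\max_j\sup_{U_j}|a_j|\le\max_k\sup_{U_k'}|a_k|+\varepsilon<\infty .$$
We may assume $M\neq0$ and rescale so that $M=1$. We must show $d_m\le K\varepsilon$. The inequality above gives an index $i$, a point $p\in\overline{U_i'}$ and $c_i\in U(1)$ with $|a_i(p)-c_i|\le\varepsilon$.

For every $j$ and every $c\in U(1)$, the function $1-\bar ca_j$ has nonnegative real part. The Schwarz–Pick lemma for maps to a half-plane therefore gives
$$|a_j(q)-c|\le K|a_j(q')-c|\qquad(q,q'\in\overline{U_j'}).$$
In a nodal chart, apply it on each branch and pass through the node.

Start at $p$ and use this inequality and the hypothesis alternately along chains of overlapping sets $U_j'$. Since $C$ is connected, we obtain constants $c_j\in U(1)$ with $|a_j-c_j|\le K\varepsilon$ on $U_j'$ for all $j$.

If $N^m$ is trivial, evaluating at $o_1$ gives $1\le K\varepsilon$. Otherwise, note that $|t_{jk}^mc_k/c_j-1|\le K\varepsilon$ whenever $U_j'$ meets $U_k'$. Multiply the numbers $t_{jk}^mc_k/c_j$ along a fixed closed chain covering one of the generating loops. The $c_j$ cancel and leave the monodromy of $N^{\pm m}$. Hence $d(N^m)\le K\varepsilon$. ∎

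The second estimate is due to Siegel [S] and Brjuno [Brj]. The proof is Brjuno's counting argument, written for binary trees.

**Lemma 2.** *Let $N$ be torsion or Brjuno. If numbers $b_n\ge0$ satisfy*
$$b_n\le\frac K{d_{n-1}}\sum_{i=1}^{n-1}b_ib_{n-i}\qquad(n\ge2),\tag{1}$$
*then $b_n\le A^n$ for some $A$.*

*Proof.* Iterating (1) gives
$$b_n\le K^{n-1}b_1^n\sum_{\mathcal T}\prod_{v}\frac1{d_{|v|-1}}.$$
Here $\mathcal T$ runs over the planar rooted binary trees with $n$ leaves, of which there are at most $4^n$. The product is over the $n-1$ internal vertices $v$, and $|v|$ is the number of leaves below $v$. It suffices to bound each product by $e^{Kn}$. This is clear if $N$ is torsion, since $d_m$ then takes finitely many positive values.

Suppose $N$ is Brjuno. Call $v$ *$q$-small* if $d_{|v|-1}<\omega(q)/2$. Such a vertex has $|v|>q$. If $v'$ is another $q$-small vertex below it, then
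$$d_{|v|-|v'|}\le d_{|v|-1}+d_{|v'|-1}<\omega(q),$$
so $|v|-|v'|>q$.

The $q$-small vertices form a forest under the induced order. Assign each leaf of $\mathcal T$ to the nearest $q$-small vertex above it, if there is one. A vertex with at most one child in the forest receives more than $q$ leaves, so there are at most $n/q$ such vertices. In a forest, vertices with several children are no more numerous than childless ones. Hence at most $2n/q$ vertices are $q$-small.

For each $v$, let $l\ge0$ be least such that $v$ is not $2^l$-small. Then $1/d_{|v|-1}\le2/\omega(2^l)$. Each value of $l$ occurs at most $4n2^{-l}$ times: this is trivial for $l=0$, and for $l\ge1$ the vertex is $2^{l-1}$-small. The product is therefore at most $e^{4Bn}$. ∎

### 2.3. The quadratic equation

Let $T$ be an indeterminate. We seek series
$$F_j(T)=\sum_{n\ge1}F_{j,n}T^n,\quad F_{j,1}=1,\qquad E_{jk}(T)=\sum_{n\ge1}E_{jk,n}T^n,$$
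with bounded holomorphic coefficients on $V_j$ and $W_{jk}$ respectively, such that
$$\boxed{\,w_k-F_k(t_{jk}T)=\bigl(g_{jk}-E_{jk}(T)\bigr)\bigl(w_j-F_j(T)\bigr)\quad\text{on }W_{jk}.\,}\tag{2}$$
From now on we omit the subscript $jk$. The constant terms in (2) agree, and the equation in degree $n$ is
$$gF_{j,n}-t^nF_{k,n}+w_jE_n=R_n,\qquad R_n:=\sum_{i=1}^{n-1}E_iF_{j,n-i}.\tag{3}$$
For $n=1$, take $E_1=(t-g)/w_j$. Let $n\ge2$, and suppose (3) has been solved in all lower degrees.

**Step 1: solvability on $C$.** We claim that there are $a_j\in\mathcal O(U_j)$ with
$$ta_j-t^na_k=R_n\quad\text{on }U_{jk}.\tag{4}$$
This is the only use of infinite type.

Put $S_j(T)=w_j-\sum_{i<n}F_{j,i}T^i$. The equations already solved give the polynomial congruence
$$S_k(tT)\equiv\Bigl(g-\sum_{i<n}E_iT^i\Bigr)S_j(T)-R_nT^n\pmod{T^{n+1}}.$$
Take a system $(v_j)$ of order $n$ and substitute $T=v_j$. Along $U_{jk}$ we get
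$$S_k(v_k)\equiv G\,S_j(v_j)-R_nv_j^n\pmod{I^{n+1}},\qquad G|_C=t.\tag{5}$$

Every such system has $S_j(v_j)\in I^2$. Choose the system and $m\in\{2,\dots,n\}$ so that $S_j(v_j)\in I^m$ for all $j$, with $m$ as large as possible. Put $a_j=(S_j(v_j)/v_j^m)|_{U_j}$.

Suppose $m<n$. Then (5) gives $t^ma_k=ta_j$. So the $a_j$ form a section of the flat bundle $N^{1-m}$ and are constants. It follows that $\tilde v_j=v_j+a_jv_j^m$ is again a system of order $n$. But
$$S_j(\tilde v_j)\equiv S_j(v_j)-a_jv_j^m\equiv0\pmod{I^{m+1}},$$
contradicting maximality. Hence $m=n$. Dividing (5) by $v_j^n$ and restricting to $C$ gives (4).

**Step 2: the estimate.** Let $\|R_n\|$ be the largest of the supremum norms of $R_n$ on the sets $W_{jk}$. By Lemma 1, we can choose the solution of (4) with $|a_j|\le K\|R_n\|/d_{n-1}$. Let $F_{j,n}$ be the extension of $a_j$ from §2.1, and put
$$E_n=(R_n-gF_{j,n}+t^nF_{k,n})/w_j .$$
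The numerator vanishes on $U_{jk}$ by (4), so $E_n$ is holomorphic and (3) holds.

Let $b_n$ be the largest of the supremum norms of the $F_{j,n}$ and $E_{jk,n}$. The bounds for extension and division give
$$b_n\le \frac K{d_{n-1}}\|R_n\|\le\frac K{d_{n-1}}\sum_{i=1}^{n-1}b_ib_{n-i}.$$
This completes the induction. By Lemma 2, all the series converge uniformly for small $|T|$.

**Step 3: conclusion.** We have $F_j(0)=0$ and $\partial_TF_j(0)=1$. By the implicit function theorem, the equation $F_j(u_j)=w_j$ has a unique holomorphic solution $u_j$ near $U_j$ that vanishes on $U_j$. It is a defining function of $C$, because $w_j=u_j(1+O(u_j))$.

Setting $T=u_j$ in (2) gives $F_k(t_{jk}u_j)=w_k$. By uniqueness,
$$u_k=t_{jk}u_j\quad\text{near }U_j'\cap U_k'.$$
Shrink the $V_j'$ slightly and intersect them with a small neighbourhood $\Omega$ of $C$. These identities then hold on the whole overlaps, so $\mathcal O_X(C)|_\Omega$ is flat. ∎

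## 3. Proof of Theorem A

### 3.1. The flat case

For $n\ge1$, the bundle $N^{-n}$ is flat and nontrivial, so it has no nonzero section. Since $C$ has arithmetic genus one, Riemann–Roch gives $H^1(C,N^{-n})=0$.

If $(v_j)$ is a system of order $n$, the functions $(v_k-t_{jk}v_j)/v_k^{n+1}$ restrict on $C$ to a cocycle with values in $N^{-n}$. Write this cocycle as $a_k-t_{jk}^{-n}a_j$, and extend each $a_j$ to $V_j$. Then $(v_j-a_jv_j^{n+1})$ is a system of order $n+1$. So $(C,X)$ has infinite type, and Theorem B applies.

We finish with the usual gluing argument (cf. [Bru]). The function $\psi=-\log|u_j|^2$ is well defined and pluriharmonic on $\Omega\setminus C$. After shrinking $\Omega$, we have $\psi<c$ near $\partial\Omega$ for some constant $c$. Choose a smooth convex function $\chi$ that is constant on $(-\infty,c]$ and equals the identity near $+\infty$. Then $\chi(\psi)$ extends by a constant to a smooth psh function on $X\setminus C$.

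The weights $\log|f|^2+\chi(\psi)$ are smooth and psh off $C$. Near $C$ they equal the pluriharmonic functions $\log|f/u_j|^2$. They define the required metric. ∎

The same proof applies to a smooth elliptic curve with Diophantine $N$, and to a smooth rational curve with trivial $N$, since $H^1(C,N^{-n})=0$ in both cases. Case (ii) does not occur for smooth curves.

### 3.2. The barrier

Now suppose that $N$ is topologically trivial but not flat. In this subsection we use only that the dual graph is a cycle.

Number the components $C_\nu$ of the normalization cyclically. Each has two marked points $0_\nu$ and $\infty_\nu$, and the node $p_\nu$ identifies $0_\nu$ with $\infty_{\nu-1}$. On each $C_\nu$ choose:

- a real harmonic function $h_\nu$ off the marked points, with singularities $\log|x|$ at $0_\nu$ and $-\log|y|$ at $\infty_\nu$, where $x,y$ are local coordinates at these points;
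- a metric $\|\cdot\|_\nu$ of zero curvature on the pull-back of $N^{-1}=I/I^2$, which has degree zero.

Both exist on any compact Riemann surface. On $\mathbb P^1$ the bundle is trivial and $h_\nu=\log|z|+\text{const}$.

Rescale the metrics so that the ratio $\|\cdot\|_\nu/\|\cdot\|_{\nu-1}$ at $p_\nu$ has the same value $e^\tau$ for all $\nu$.

For any local defining function $w$, the function $\log\|w\|_\nu$ on a branch of $C$ is locally the real part of a holomorphic function. Multiplying $w$ by a unit, we can therefore arrange $\|w\|_\nu\equiv1$ near a smooth point. At $p_\nu$, using the extension formula of §2.1, we can likewise arrange
$$w=xy,\qquad\|w\|_\nu\equiv e^{\tau/2}\ \text{ on }\{y=0\},\qquad\|w\|_{\nu-1}\equiv e^{-\tau/2}\ \text{ on }\{x=0\}.$$
If $\tau$ were zero, the ratios of these defining functions would have modulus one on $C$, and $N$ would be flat. Hence $\tau\ne0$.

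At $p_\nu$, write $h_\nu=\log|x|+\alpha(x)$ and $h_{\nu-1}=-\log|y|+\beta(y)$, with $\alpha,\beta$ harmonic. We can make all the numbers $\kappa_\nu=\alpha(0)-\beta(0)$ vanish. Indeed, multiplying all metrics by $e^{-c}$, and $w$ and $x$ by $e^c$, subtracts $c$ from each $\kappa_\nu$. Choose $c$ so that $\sum\kappa_\nu=0$, and then add suitable constants to the $h_\nu$. The pluriharmonic function $H=\alpha(x)+\beta(y)-\alpha(0)$ now restricts to $\alpha$ and $\beta$ on the two branches.

Cover $C$ by charts $V_j'\Subset V_j$ carrying these defining functions, with each node in only one $\overline{V_j}$. In each chart put $s=\log|w|$. In a smooth chart with coordinates $(z,w)$, define
$$Q_j=s^2+2\tau h_\nu(z),\qquad Z=\partial_z .$$
In a nodal chart, where $s=\log|x|+\log|y|$, define
$$Q_j=\Bigl(s-\frac\tau2\Bigr)^2+2\tau\bigl(\log|x|+H\bigr)=\Bigl(s+\frac\tau2\Bigr)^2+2\tau\bigl(-\log|y|+H\bigr),\qquad Z=x\partial_x-y\partial_y .$$

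The two expressions show that, near any smooth point of $C$ in its chart, every $Q_j$ has the form $(\log|\tilde w|)^2+2\tau\tilde h$. Here $\tilde w$ is a defining function with $\|\tilde w\|_\nu\equiv1$, and $\tilde h$ is a smooth extension of $h_\nu$. The ratio of two such defining functions has modulus one on $C$.

Let $Q=\sum\pi_jQ_j$, where $(\pi_j)$ is a partition of unity near $C$ subordinate to $(V_j)$. By the preceding paragraph,
$$Q-Q_j=\phi_1s+\phi_0,$$
where $\phi_0,\phi_1$ are smooth, vanish on $C$, and vanish identically near the nodes. Functions of this form are $O(|ws|)$ on $V_j'$. The form is preserved by holomorphic vector fields tangent to $C$, and by their conjugates. Consequently,
$$Q-Q_j\text{ and its iterated derivatives along such fields are }O(|ws|)\text{ on }V_j'.\tag{6}$$
In particular, $Q=s^2+O(|s|)$.

Since $Zw=0$ and $Q_j-s^2$ is pluriharmonic, we have $Z\bar ZQ_j=0$. The function $\theta=ZQ_j$ extends holomorphically to $V_j$. It equals $\tau\neq0$ at a node, and $2\tau Zh_\nu$ at the other points of $C$. So its zeros on $C$ are exactly the critical points of the $h_\nu$.

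### 3.3. The non-flat case

For a cycle of rational curves, the $h_\nu$ have no critical points. By (6), the function $\Phi=Q^{3/4}$ satisfies
$$Z\bar Z\Phi=\tfrac34Q^{-5/4}\Bigl(Q\,Z\bar ZQ-\tfrac14|ZQ|^2\Bigr)=\tfrac34Q^{-5/4}\Bigl(-\tfrac14|\theta|^2+o(1)\Bigr)$$
on $V_j'$ as we approach $C$. Choose a relatively compact neighbourhood $\Omega$ of $C$ so small that $\Phi>0$ and $Z\bar Z\Phi<0$ on $\overline\Omega\setminus C$, in each chart $V'_j$.

Let $\varphi$ be the psh weights of a singular metric on $\mathcal O_X(C)$. Then $\Psi=\varphi-\log|f|^2$ is a global psh function on $X\setminus C$, and $\Psi\le2|s|+O(1)$ near $C$. Since $\Phi\sim|s|^{3/2}$, the function $\Psi-\delta\Phi$ tends to $-\infty$ along $C$ for every $\delta>0$. It therefore attains its maximum on $\overline\Omega\setminus C$.

A finite maximum cannot occur at a point of $\Omega\setminus C$. On the complex integral curve of $Z$ through such a point, $\Psi$ is subharmonic and $-\delta\Phi$ is strictly subharmonic. Hence
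$$\Psi-\delta\Phi\le\max_{\partial\Omega}\Psi\quad\text{on }\Omega\setminus C.$$
Letting $\delta\to0$ gives $\varphi\le\log|f|^2+O(1)$ near $C$. Away from $C$, this bound holds locally because $\varphi$ is locally bounded above.

No smooth weight satisfies this bound along $C$. Finally, $\mathcal O_X(C)$ is nef: it has degree zero on each component of $C$ and nonnegative degree on every other compact curve. This completes the proof of Theorem A. ∎

## 4. Proof of Theorem C

Keep the notation of §3.2. The $h_\nu$ now have finitely many critical points, namely the zeros of the meromorphic forms $\partial h_\nu$. Choose a smooth real function $\rho$ on $X$ that is strictly psh near these points. For $\lambda>0$ with $\lambda\ne1$, and small $\varepsilon>0$, put
$$\Phi_\lambda=Q^\lambda+\varepsilon(\lambda-1)\rho\,Q^{\lambda-2}.$$
Since $\operatorname{dist}(\cdot,C)^2\lesssim|w|\lesssim\operatorname{dist}(\cdot,C)$, we have $\Phi_\lambda\sim|s|^{2\lambda}\asymp\Lambda^{2\lambda}$.

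Let $Y=w\partial_w$ in a smooth chart and $Y=y\partial_y$ in a nodal chart. The fields $Y,Z$ are tangent to $C$ and form a frame off $C$. Moreover $Ys=\frac12$, and $Y(Q_j-s^2)$ is bounded.

Write $\mathcal L$ for the Levi form, and let $v=(\xi/s)Y+\eta Z$ with $|\xi|^2+|\eta|^2=1$. By (6), as we approach $C$,
$$\partial Q(v)=\xi+\theta\eta+o(1),\qquad Q\,\mathcal LQ(v)=\tfrac12|\xi|^2+o(1).$$
Also $\partial\rho(v)=O(1)$ and $\mathcal L\rho(v)=(Z\bar Z\rho)|\eta|^2+o(1)$. The chain rule gives
$$Q^{2-\lambda}\mathcal L\Phi_\lambda(v)=\frac\lambda2|\xi|^2+(\lambda-1)\Bigl(\lambda|\xi+\theta\eta|^2+\varepsilon(Z\bar Z\rho)|\eta|^2\Bigr)+o(1).\tag{7}$$

On $C\cap\overline{V_j'}$ we have $Z\bar Z\rho>0$ near the zeros of $\theta$, and $|\theta|$ is bounded away from zero elsewhere. So for small $\varepsilon$, formula (7) shows that near $C$:

- if $\lambda>1$, then $\mathcal L\Phi_\lambda$ is positive definite, which proves (i);
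- if $\lambda<1$, then $Z\bar Z\Phi_\lambda<0$, as we see by taking $\xi=0$.

For (ii), choose $\lambda<\mu<1$ and repeat the argument of §3.3 with $\Phi_\mu$ in place of $\Phi$. It shows that $\Psi$ is bounded above near $C$. So $\Psi$ extends to a psh function across $C$.

Take a large regular value $c$ of $\Phi_2$. Let $D\Subset V$ be the component of $C\cup\{\Phi_2>c\}$ containing $C$, and let $p$ be a maximum point of $\Psi$ on $\overline D$.

Suppose $p\in\partial D$. Since $\Phi_2$ is strictly psh, the zero set of its Levi polynomial at $p$ contains a small holomorphic disc through $p$ on which $\Phi_2>c$ except at $p$. This disc lies in $D\cup\{p\}$, so $\Psi$ is constant on it by the maximum principle. Thus in every case $\Psi$ attains its maximum inside $D$, and it is constant on $D$. ∎

## References

[Brj] A. D. Brjuno, *Analytic form of differential equations*, Trans. Moscow Math. Soc. 25 (1971), 131–288.

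[Bru] M. Brunella, *On Kähler surfaces with semipositive Ricci curvature*, Riv. Math. Univ. Parma 1 (2010), 441–450.

[CFSTZ] Y. Chen, S. Filip, S. Sun, V. Tosatti and J. Zhang, *Compact Kähler surfaces with semipositive anticanonical bundle*, arXiv:2609.26716.

[K1] T. Koike, *Ueda theory for compact curves with nodes*, Indiana Univ. Math. J. 66 (2017), 845–876; arXiv:1507.00109.

[K2] T. Koike, *Pluripotential geometry on semi-positive effective divisors of numerical dimension one*, arXiv:2511.13903.

[K3] T. Koike, *Ueda-type linearization for singular curves*, arXiv:2612.09133.

[KS] K. Kodaira and D. C. Spencer, *A theorem of completeness of characteristic systems of complete continuous systems*, Amer. J. Math. 81 (1959), 477–500.

[O] S. Ogawa, *On holomorphic tubular neighborhoods of compact Riemann surfaces*, arXiv:2402.07050.

[S] C. L. Siegel, *Iteration of analytic functions*, Ann. of Math. 43 (1942), 607–612.

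[U1] T. Ueda, *On the neighborhood of a compact complex curve with topologically trivial normal bundle*, J. Math. Kyoto Univ. 22 (1983), 583–607.

[U2] T. Ueda, *Neighborhood of a rational curve with a node*, Publ. RIMS Kyoto Univ. 27 (1991), 681–693.
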